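\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,array}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{subsection}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rp}[1]{\mathbb{RP}^{#1}}
\newcommand{\CC}{\mathcal C}
\newcommand{\LL}{\mathcal L}
\newcommand{\Mod}[1]{\mathcal M_{0,#1}}
\newcommand{\CL}{\mathbf L}
\newcommand{\CM}{\mathbf M}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\s}{\sigma}
\newcommand{\G}{\Gamma}

\begin{document}
\renewcommand{\arraystretch}{1.2}
\title[Real skew lines on cubic surfaces]{Real Skew Lines on Arbitrary Cubic Surfaces and Homotopy Types of Spaces of Six-Line Configurations}
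\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Finashin and Zabun found the deformation classes of six skew lines in $\Rp3$ that occur on non-singular cubic surfaces. We extend their theorem to all cubic surfaces and any number of lines; for six lines, exactly 16 of the 19 classes occur. We also determine the homotopy type of each of the 19 classes and compare it with that of the space of real Schl\"afli sixes. In particular, icosahedral Schl\"afli sixes form a deformation retract of their class, and no other kind does.
\end{abstract}
\maketitle

\begin{flushright}
\begin{minipage}{85mm}\footnotesize
{\it But is it possible to weave together skew lines which are situated in some clever way with respect to one another?}

\smallskip
{\bf Julia Viro and Oleg Viro}, {\it Configurations of Skew Lines}
\end{minipage}
\end{flushright}

\section{Introduction}

\subsection{Real Schl\"afli sixes among six-line configurations}
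Let $\CC_n$ be the space of unordered $n$-tuples of pairwise skew lines in $\Rp3$. The component $[\LL]$ of $\LL\in\CC_n$ is its {\it deformation class}. We write $\bar\LL$ for a mirror image of $\LL$ and put $\la\LL\ra=[\LL]\cup[\bar\LL]$.

The basic examples are {\it joins}. Take skew lines $D',D$ with affine coordinates $t,s$, and points $t_1<\dots<t_n$, $s_1<\dots<s_n$ on them. For $\s\in S_n$, the join $J(\s)$ consists of the lines $L_i$ connecting $t_i$ with $s_{\s(i)}$ (the orientation convention is given in Subsection \ref{graphs}). Its class is not changed by cyclic shifts of the positions or of the values of $\s$. Reversing the sequence $\s$ gives the mirror class.

Viro (see \cite{VV}) showed that for $n\le5$ every class contains a join. Mazurovski\u\i\ \cite{Maz} proved that $\CC_6$ has 19 classes. Fifteen contain joins, and the other four are those of two configurations $\CL$, $\CM$ and their mirror images. All of them are listed, up to mirror image, in Table \ref{table}.

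A {\it real Schl\"afli six} is a configuration in $\CC_6$ that lies on a non-singular cubic surface. By the work of Segre \cite{Se}, such sixes form seven connected families of four kinds: hexagonal, bipartite, tripartite and icosahedral, in the terminology of \cite{FZ}.

\begin{theorem}[{\bf Finashin--Zabun} \cite{FZ}]\label{FZ}
The seven families lie in seven different deformation classes. Hexagonal, bipartite, tripartite and icosahedral sixes belong respectively to $\la J(123456)\ra$, $\la J(123654)\ra$, $\la J(214365)\ra$ and $\la\CM\ra$.
\end{theorem}

This theorem excludes singular cubics, which may contain any number of skew lines, and it concerns only connected components. Other work on skew lines classifies the components for seven lines \cite{BM}, for ordered configurations \cite{MP} and for joins \cite{BG}, or studies complements of the corresponding arrangements of planes \cite{MS}. We know of no earlier computation of the homotopy types of the classes in $\CC_6$ themselves.

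\subsection{The main results}
By a {\it cubic surface} we mean the zero set of any non-zero real cubic form; it may be singular or reducible. Call $\s\in S_n$ {\it bimonotone} if the sequence $\s(1),\dots,\s(n)$ can be cut into two monotone sequences, its {\it runs}.

\begin{theorem}\label{cubics}
For every $n$, a deformation class in $\CC_n$ has a representative on a cubic surface if and only if it is $[\CM]$, $[\bar\CM]$, or $[J(\s)]$ with $\s$ bimonotone. All these join classes occur on irreducible ruled cubics, whereas $[\CM]$ and $[\bar\CM]$ occur only on non-singular cubics.

For $n=6$ exactly three classes occur on no cubic surface: $[\CL]$, $[\bar\CL]$ and $[J(135264)]$.
\end{theorem}

Pairs of conjugate imaginary lines are included in Subsection \ref{imaginary}. The next theorem extends Theorem \ref{FZ} from $\pi_0$ to all homotopy groups. Put $G=PSO(4)\cong SO(3)\times SO(3)$.

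\begin{theorem}\label{inclusion}
Let $\mathcal S$ be one of the seven families of real Schl\"afli sixes, and let $\CC\subset\CC_6$ be the deformation class containing it.
\begin{enumerate}
\item If $\mathcal S$ is icosahedral, it is a deformation retract of $\CC$. Both spaces are homotopy equivalent to $G/A_5$, the orbit of a six on the Clebsch cubic.
\item If $\mathcal S$ is bipartite or tripartite, then $\pi_k(\mathcal S)\to\pi_k(\CC)$ is bijective for $k\ge2$. For $k=1$ it is injective, with image of infinite index.
\item If $\mathcal S$ is hexagonal, then $\pi_k(\mathcal S)\to\pi_k(\CC)$ is bijective for $k\ge3$, while $\pi_2(\mathcal S)=0$ and $\pi_2(\CC)=\Z$.
\end{enumerate}
\end{theorem}

We deduce it from a description of all 19 classes. Identify $\R^4$ with $\C^2$. Let $\tau\in G$ be complex conjugation and $U\subset G$ the circle of complex scalars. For a space $Z$ with an involution, also denoted $\tau$, put
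$$G[Z]=(G\times Z)/\bigl((g,\zeta)\sim(g\tau,\tau\zeta)\bigr),$$
and define $(G/U)[Z]$ in the same way. Let $T^k\subset\C^k$ be the unit torus and $\Mod k$ the moduli space of $k$ distinct numbered points on $\mathbb{CP}^1$. Both are aspherical, and $\tau$ acts on them by conjugation. The {\it ordered class} of $\LL$ is the component of a numbering of $\LL$ in the space of ordered configurations. It is a finite covering of $[\LL]$.

\begin{theorem}\label{types}
The ordered classes of six skew lines in $\Rp3$ have the homotopy types shown in Table \ref{table}.
\end{theorem}

\begin{table}[h]
\begin{tabular}{|l|l|l|l|}\hline
Class&Linking graph&Ordered class&Occurs on\\\hline
$\la J(123456)\ra$&$5K_1$&$(G/U)[\Mod6]$&non-singular cubics\\
$\la J(123465)\ra$&$K_2+3K_1$&$G[\Mod5]$&singular cubics only\\
$\la J(123654)\ra$&$K_3+2K_1$&$G[\Mod4\times\Mod4]$&non-singular cubics\\
$\la J(123564)\ra$&$K_3+K_2$&$G[T^1\times\Mod4]$&singular cubics only\\
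$\la J(124365)\ra$&$2K_2+K_1$&$G[T^1\times\Mod4]$&singular cubics only\\
$\la J(124653)\ra$&$(P_3+K_1)^c+K_1$&$G[T^2]$&singular cubics only\\
$\la J(215364)\ra$&$P_4+K_1$&$G[T^1]$&singular cubics only\\
$\la J(135264)\ra$&$P_5$&$G/\la\tau\ra$&no cubic\\
$\la J(214365)\ra$&$C_4+K_1$&$G[T^2]$&non-singular cubics\\
$\la\CL\ra$&$C_4+K_1$&$G$&no cubic\\
$\la\CM\ra$&$C_5$&$G$&non-singular cubics\\\hline
\end{tabular}
\smallskip
\caption{Six skew lines. The second column is explained in Subsection \ref{graphs}.}\label{table}
\end{table}

\subsection{Scheme of proof}
Six or more skew lines on a singular cubic either lie, with at most one exception, on a quadric, or all meet a double line. In the second case their order is governed by a rational function of degree at most two. This gives Theorem \ref{cubics}.

For Theorem \ref{types} we forget lines one at a time. The possible positions of the forgotten line form a space homotopy equivalent to an open planar set, which we compute by Alexander duality. The configurations $\CL$ and $\CM$ are treated separately, using the causal order in Minkowski space.

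Some of the tools are borrowed. The description of lines with given linking indices as a polyhedral part of the Pl\"ucker quadric is used in \cite{CEGSS}. Linearity of weaving conditions over a fixed projection is exploited in \cite{W}. Passing from quadratic inequalities to their convex combinations goes back to Agrachev, see \cite{AL}. Shrinking a cluster of lines is the idea behind Viro's derived configurations \cite{VV}.

\section{Preliminaries}

\subsection{Pl\"ucker vectors and the chart at a line}\label{chart}
An oriented line is a ray of Pl\"ucker vectors $v=(p,r)\in\R^3\oplus\R^3$ with $p\cdot r=0$. We orient $\Rp3$ so that the linking index of two oriented skew lines is the sign of
$$\la v,v'\ra=p\cdot r'+p'\cdot r.$$
The {\it triple index} $\lk(L_1,L_2,L_3)=\pm1$ is the product of the three pairwise indices. It does not depend on the orientations of the lines.

Let $L_0$ be the line given by $\C\oplus0$, with $v_0=(0,e_3)$. The lines skew to it are
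$$L(x)=\{(z\xi+w\bar\xi,\xi):\xi\in\C\},\qquad x=(z,w)\in E=\C^2.$$
Put $q(x)=|z|^2-|w|^2$. With $\R^3=\C\oplus\R$, the line $L(x)$ has the Pl\"ucker vector $v(x)=\bigl((z+w,1),(w-z,q(x))\bigr)$, and
$$\la v_0,v(x)\ra=1,\qquad\la v(x),v(y)\ra=q(x-y).$$
Hence $\lk(L_0,L(x),L(y))=\sgn q(x-y)$. The stabilizer of $L_0$ in $G$ is $H=T^2\rtimes\la\tau\ra$. The torus rotates $z$ and $w$ independently, and $\tau$ conjugates both. We denote the unit circles of the two coordinate planes by $S_z$ and $S_w$.

If $\sum\lambda_i=1$, then
\begin{equation}\label{bary}
q\Bigl(\sum\lambda_ix_i-x\Bigr)=\sum\lambda_i\,q(x_i-x)-\sum_{i<j}\lambda_i\lambda_j\,q(x_i-x_j).
\end{equation}

\subsection{Linking graphs}\label{graphs}
The {\it linking graph} of $\LL$ at a line $L\in\LL$ has the other lines as vertices, with $L_i,L_j$ adjacent when $\lk(L,L_i,L_j)=-1$. It determines all triple indices: $\lk(L_i,L_j,L_k)=(-1)^e$, where $e$ is the number of edges among the three vertices. Passing to the mirror image replaces the graph $\G$ by its complement $\G^c$. We write $K_m$, $P_m$, $C_m$ for the clique, path and cycle on $m$ vertices, and $+$ for disjoint union.

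As in \cite{FZ}, joins are oriented so that for $i<j<k$ the index $\lk(L_i,L_j,L_k)$ is the sign of the permutation ordering $\s(i),\s(j),\s(k)$. To find the graph of $J(\s)$ at $L_i$, shift positions and values cyclically so that this line has position $1$ and value $1$. The edges are then the inversions. Up to complement, this gives the graphs of the nine joins in Table \ref{table}. They are taken at $L_6$ for $J(123564)$ and at $L_1$ for the others.

For a graph $\G$ on $\{1,\dots,m\}$, let $Y(\G)\subset E^m$ be the open set where $q(x_i-x_j)<0$ for all edges $ij$ and $q(x_i-x_j)>0$ for all other pairs $i\ne j$. The ordered configurations with graph $\G$ at their first line form the space $G\times_HY(\G)$.

\subsection{Maps with contractible fibres}
We use the following facts without further reference. Recall that compact semialgebraic sets are polyhedra.

\begin{lemma}[\cite{Me}, \cite{Sm}]
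A surjective map with contractible fibres is a homotopy equivalence if it is either a submersion of smooth manifolds, or a continuous map of compact polyhedra whose fibres are polyhedra.\qed
\end{lemma}

We say that an $H$-space $Y$ {\it has type} $Z$ if it is connected with $H\times_{\la\tau\ra}Z$ by a chain of $H$-equivariant maps that are ordinary homotopy equivalences. Then $G\times_HY$ is connected with $G[Z]$ by a similar chain of $G$-maps. The following rules are immediate.
\begin{itemize}
\item The torus $S_z\times S_w=H/\la\tau\ra$ has the type of a point.
\item The group $H$ has type $\Z/2$, meaning two points exchanged by $\tau$, and $G[\Z/2]=G$.
\item If $Y$ has type $Z$ and $W$ is any $H$-space, then $Y\times W$ has type $Z\times W$.
\item Exchanging $z$ and $w$ identifies $Y(\G)$ with $Y(\G^c)$ and preserves types.
\end{itemize}

\subsection{Unions of cliques}
\begin{lemma}\label{cliques}
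For $k\ge2$ there are $H$-maps
$$Y(kK_1)\to S_z\times\Mod{k+1},\qquad Y(K_k)\to S_w\times\Mod{k+1}$$
that are homotopy equivalences. If $\G$ is a disjoint union of $a\ge2$ cliques, of which $b\ge1$ have more than one vertex, with sizes $k_1,\dots,k_b$, then $Y(\G)$ has type
$$T^{b-1}\times\Mod{a+1}\times\prod_{i=1}^b\Mod{k_i+1}.$$
\end{lemma}

\begin{proof}
Scaling all $w_i$ to zero retracts $Y(kK_1)$ onto the space of $k$ distinct points $z_i\in\C$. Modulo translations and positive dilations this space is $S_z\times\Mod{k+1}$. The case of $K_k$ is symmetric.

Let $C$ be one of the cliques, of size $k\ge2$. Write $x_i=c+y_i$ for $i\in C$, with $\sum y_i=0$. By \eqref{bary}, every point $x$ in the convex hull of these $x_i$ satisfies $q(x-x_j)>0$ for all $j\notin C$. So $Y(\G)$ is an open subset of $Y(\G/C)\times Y_0$, where $\G/C$ is obtained by collapsing $C$ to a vertex and $Y_0\subset Y(K_k)$ is given by $\sum y_i=0$. For the same reason, $Y(\G)$ meets every ray $\{(x',ty):t>0\}$ in a non-empty interval. The inclusion is therefore a homotopy equivalence.

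Collapsing all cliques in turn, we arrive at $S_z\times\Mod{a+1}\times\prod_i(S_w\times\Mod{k_i+1})$, which has the stated type.
\end{proof}

\section{Proof of Theorem \ref{cubics}}

\subsection{Cubics with a double line}\label{ruled}
\begin{lemma}\label{double}
The classes of $n\ge3$ skew real lines on irreducible cubics with a singular curve are exactly the classes $[J(\s)]$ with $\s$ bimonotone.
\end{lemma}

\begin{proof}
A general plane section of such a cubic $X$ is irreducible and so has at most one singular point. The singular curve is therefore a single line $D$, which must be real. If $D=\{y_1=y_2=0\}$, the equation of $X$ is
$$y_3P(y_1,y_2)-y_4Q(y_1,y_2)+R(y_1,y_2)=0,$$
with $P,Q$ quadratic and not both zero, and $R$ cubic. The plane $\pi_t=\{y_2=ty_1\}$ cuts $X$ in $2D+\ell_t$. Unless $\ell_t=D$, the line $\ell_t$ meets $D$ at the point $y_4/y_3=\rho(t)$, where $\rho=P/Q$ is a real rational function of degree at most two.

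A line of $X$ disjoint from $D$ meets every $\ell_t$. There cannot be two skew lines of this sort, since the $\ell_t$ would then lie on the quadric through them and $D$. Hence any $n\ge3$ skew lines on $X$ have the form $\ell_{t_1},\dots,\ell_{t_n}$, are different from $D$, and have distinct values $\rho(t_i)$.

Choose a real line $D'$ skew to $D$. Rotate each $\ell_{t_i}$ in its plane about $\rho(t_i)$, avoiding $D$, until it meets $D'$ (cf.\ \cite{FZ}). The lines stay skew, and we obtain the join of the points $t_i\in D'$ with the points $\rho(t_i)\in D$.

After real projective changes of both coordinates, $\rho$ becomes $t$, $t^2$ or $t-1/t$. The last two cases correspond to real and to imaginary critical points. Each of these functions is monotone on $t<0$ and on $t>0$, and a small perturbation moves the $t_i$ off $0$ and $\infty$. So the permutation is bimonotone.

Conversely, let $\s$ be bimonotone. According to the directions of its runs, take for $\rho$ one of
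$$t^2,\qquad n+1-t^2,\qquad t-1/t,\qquad 1/t-t.$$
There are $t_1<\dots<t_n$ with $\rho(t_i)=\s(i)$, negative on the first run and positive on the second. The corresponding join lies on the irreducible cubic $y_3P=y_4Q$.
\end{proof}

\subsection{The other singular cubics}
\begin{lemma}\label{reducible}
If $\LL\in\CC_n$, $n\ge4$, has at least $n-1$ lines on a non-singular quadric, then $\la\LL\ra=\la J(1,\dots,a,a+2,\dots,n,a+1)\ra$ for some $a$.
\end{lemma}

\begin{proof}
These $n-1$ lines belong to one ruling, so their triple indices are all equal. Passing to the mirror image if necessary, assume that they are $+1$. In the linking graph $\G$ at the remaining line, any three vertices then span an even number of edges. So $\G^c=K_a+K_{n-1-a}$ for some $a\ge0$. The indicated join has this graph at its last line, and $Y(\G)$ is connected by Lemma \ref{cliques}.
\end{proof}

\begin{lemma}\label{normal}
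A cubic surface with only isolated singularities that contains $n\ge6$ skew lines is non-singular, and $n=6$.
\end{lemma}

\begin{proof}
The surface is not a cone, since all lines on a cone over a non-singular plane cubic pass through the vertex. Hence its singularities are rational double points. Its minimal resolution is a rational surface of Picard number $7$, on which the lines become $(-1)$-curves and the singular points become unions of $(-2)$-curves \cite[Chapters 8, 9]{D}.

So $n=6$, and contracting the six curves $e_i$ gives $\mathbb{CP}^2$. Let $h$ be the pull-back of the class of a line. A $(-2)$-curve has class $ah-\sum b_ie_i$, where
$$\sum b_i=3a,\qquad\sum b_i^2=a^2+2.$$
If at most one $b_i$ were non-zero, we would get $8a^2=2$. Thus every $(-2)$-curve meets two of the $e_i$, and two of the lines pass through its image. As the lines are skew, there are no $(-2)$-curves.
\end{proof}

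\subsection{Completion of the proof of Theorem \ref{cubics}}
For $n\le5$, Viro's list consists of the joins with $\s$ the identity, $1243$, $12354$, $13425$, $13524$, and their mirror images. All are bimonotone, and the construction in Lemma \ref{double} realizes them.

Let $n\ge6$. A plane, or a singular irreducible quadric, contains at most one of the lines. So a reducible cubic containing $\LL$ has a non-singular quadric component with at least $n-1$ of them. By Lemmas \ref{double}--\ref{normal}, either $[\LL]$ is a bimonotone join class or the cubic is non-singular and $n=6$. In the latter case Theorem \ref{FZ} applies. Note that $123456$, $123654$ and $125634$ are bimonotone, and that $J(125634)$ is a mirror partner of $J(214365)$. This proves the first part of the theorem.

The permutations $123465$, $123564$, $124653$ are bimonotone, and $124365$, $215364$ are cyclic shifts of the bimonotone $346521$, $642153$. So it remains to exclude $J(135264)$.

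Every bimonotone $\s\in S_6$ has two entries that are cyclically adjacent both in position and in value. This is clear if two consecutive values belong to the same run. Otherwise the runs consist of $\{1,3,5\}$ and $\{2,4,6\}$, and $6$ is cyclically next to $1$ or to $5$. The two corresponding lines of $J(\s)$ can be merged by a deformation. This is impossible for $J(135264)$, see \cite{Maz} and \cite[Subsection 2.5]{FZ}.\qed

\section{Proofs of Theorems \ref{types} and \ref{inclusion}}

\subsection{Adding a line}\label{adding}
Let $L_0,\dots,L_m$, $m\ge1$, be skew lines, with $L_0$ as in Subsection \ref{chart}. Choose Pl\"ucker vectors $v_i=(p_i,r_i)$ with $v_0=(0,e_3)$, put $g_{ij}=\la v_i,v_j\ra$, and let $\G$ be the graph of the pairs with $g_{ij}<0$. Let $F$ be the set of lines $L$ such that $\{L,L_0,\dots,L_m\}$ is a skew configuration with linking graph $\G$ at $L$. Thus $F$ is the set of Pl\"ucker rays $v$ with $\la v,v_i\ra>0$ for all $i$.

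If we fix all triple indices of an ordered configuration and forget one of its lines, then every fibre of the forgetful map is a set $F$ of this form. Here $\G$ is the linking graph at the forgotten line.

For $\lambda$ in the standard simplex $\Delta$ with vertices $\epsilon_0,\dots,\epsilon_m$, put
$$v_\lambda=\sum\lambda_iv_i=(p_\lambda,r_\lambda),\qquad f(\lambda)=p_\lambda\cdot r_\lambda=\sum_{i<j}g_{ij}\lambda_i\lambda_j,$$
and let $\Lambda^\pm=\{\lambda\in\Delta:\pm f(\lambda)\ge0\}$.

\begin{lemma}\label{duality}
The map $v\mapsto p/|p|$ is a homotopy equivalence $F\to S^2\sm B$, where
$$B=\{p\in S^2:\ p_\lambda\in\R p\text{ and }p\cdot r_\lambda\le0\text{ for some }\lambda\in\Delta\}.$$
If $v_\lambda\ne0$ for all $\lambda\in\Delta$, then $\tilde H_*(B)\cong\tilde H_*(\Lambda^+)\oplus\tilde H_*(\Lambda^-)$.
\end{lemma}

\begin{proof}
The inequality $\la v,v_0\ra>0$ gives $p\ne0$, so we normalize $|p|=1$. Then $F$ is an open subset of the tangent bundle of $S^2$. Its fibre over $p$ is the convex set
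$$\{r\in p^\perp:\ r\cdot p_i+p\cdot r_i>0\text{ for all }i\}.$$
A finite system of strict affine inequalities has no solution exactly when some convex combination of the left-hand sides is a non-positive constant. Here this means $p\in B$, which proves the first claim.

Let $R$ be the compact set of pairs $(\lambda,p)$ appearing in the definition of $B$. The projection $R\to B$ has convex fibres. The set $P=\{\lambda:p_\lambda=0\}$ is convex, contains $\epsilon_0$, and lies in both $\Lambda^\pm$. Let $N$ be obtained from the disjoint union of $\Lambda^+$ and $\Lambda^-$ by gluing along $P$.

On $R$ write $p_\lambda=tp$, so that $f(\lambda)=t\,(p\cdot r_\lambda)$. Send $(\lambda,p)$ to $\lambda\in\Lambda^+$ if $t\le0$ and to $\lambda\in\Lambda^-$ if $t\ge0$. This is a continuous map $R\to N$. Over $N\sm P$ its fibres are single points. Over $P$ they are hemispheres, because $r_\lambda\ne0$ there. Hence $B\simeq R\simeq N$, and the Mayer--Vietoris sequence gives the second claim.
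\end{proof}

\subsection{Split graphs}
A graph is {\it split} if its vertices can be divided into a clique and an independent set. Let $c(\G)$ denote the number of components of $\G$.

\begin{lemma}\label{split}
If $\G$ is split, then $F$ is non-empty and homotopy equivalent to a wedge of $c(\G)+c(\G^c)-2$ circles.
\end{lemma}

\begin{proof}
Divide the indices into non-empty sets $I_+$ and $I_-$ such that $\pm g_{ij}>0$ within $I_\pm$. Write $\lambda=\lambda_++\lambda_-$ accordingly, and extend $f$ homogeneously.

If $v_\lambda=0$, then $0\le f(\lambda_+)=f(\lambda_-)\le0$. Each of $\lambda_\pm$ then has at most one non-zero coordinate, which is impossible because the $v_i$ are non-zero and pairwise non-proportional. So Lemma \ref{duality} applies in full.

The only points of $\Lambda^+$ with $\lambda_+=0$ are the vertices $\epsilon_i$, $i\in I_-$. For $0\le t\le1$ we have
$$f(\lambda_++t\lambda_-)\ge t\,f(\lambda).$$
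Therefore $\Lambda^+$ with these vertices removed deformation retracts onto the face spanned by $I_+$.

The link of $\epsilon_i$ in $\Lambda^+$ is the subset of the opposite facet given by
$$(1-\delta)\sum_jg_{ij}\mu_j+\delta f(\mu)\ge0$$
for small $\delta>0$. The linear form $\sum_jg_{ij}\mu_j$ vanishes at no vertex of the facet, so its zero set is transversal to all faces. The link is thus homeomorphic to the convex set $\{\sum_jg_{ij}\mu_j\ge0\}$. It is empty exactly when $i$ is an isolated vertex of $\G^c$. Hence $\Lambda^+$ consists of $c(\G^c)$ contractible components. In the same way, $\Lambda^-$ consists of $c(\G)$ contractible components.

So $B$ has $c(\G)+c(\G^c)-1$ components and no higher homology. By Alexander duality, $S^2\sm B$ is a connected open surface with the stated first Betti number.
\end{proof}

\begin{lemma}\label{isolated}
If $\G$ is a connected split graph and $Y(\G)$ has type $Z$, then $Y(\G+K_1)$ has type $Z\times T^1$.
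\end{lemma}

\begin{proof}
Let $x_*=(z_*,w_*)$ be the point at the isolated vertex. The linking graph at $L(x_*)$ is again $\G+K_1$, now with $L_0$ as the isolated vertex. By Lemma \ref{split}, every fibre $F$ of $Y(\G+K_1)\to Y(\G)$ is homotopy equivalent to a circle.

Since $q(x_*-x_1)>0$, the $H$-map $\theta=(z_*-z_1)/|z_*-z_1|\in S_z$ is well defined. It has degree one on a large circle $\{w_*=0,\ |z_*|=\mathrm{const}\}\subset F$. So it is a homotopy equivalence on every fibre.

Let $\tilde Y\to Y(\G+K_1)$ be the pull-back of the covering $\R\to S_z$ under $\theta$. Then $\tilde Y\to Y(\G)$ is a submersion with contractible fibres. Hence the $\Z$-equivariant map $\tilde Y\to Y(\G)\times\R$ is a homotopy equivalence, and so is its quotient $Y(\G+K_1)\to Y(\G)\times S_z$.
\end{proof}

\begin{lemma}\label{paths}
The spaces $Y(P_4)$ and $Y(P_5)$ have the type of a point.
\end{lemma}

\begin{proof}
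The join $J(13524)$ has linking graph $P_4$ at each of its lines. This graph is split and connected, and so is its complement. By Lemma \ref{split}, forgetting an inner vertex gives a map $Y(P_4)\to Y(K_2+K_1)$ with contractible fibres. The target has the type of a point by Lemma \ref{cliques}.

The graph of $J(135264)$ at $L_1$ is $P_5$, with $L_2$ as an end vertex. Its graph at $L_2$ is the inversion graph of $25314$, a triangle with pendant edges at two of its vertices. This graph is split, connected and isomorphic to its complement. So the map $Y(P_5)\to Y(P_4)$ that forgets $L_2$ has contractible fibres too.
\end{proof}

\subsection{The quadrilateral and the configuration $\CL$}
Write the points of $Y(C_4+K_1)$ as $(x_1,\dots,x_4,x_*)$, with edges $12$, $23$, $34$, $41$. By \eqref{bary}, $q(x-x_*)>0$ on the sides of the quadrilateral $x_1x_2x_3x_4$. So the winding number $\nu$ of $z_1z_2z_3z_4$ about $z_*$ is defined. It is locally constant, takes values $0,\pm1$, and changes sign under $\tau$. Put $u=z+w$. Since $|z-z_*|>|w-w_*|$ along the sides, $\nu$ is also the winding number of $u_1u_2u_3u_4$ about $u_*$.

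\begin{lemma}\label{nuzero}
The subset $Y^0=\{\nu=0\}$ has type $T^2$ and contains all joins with this linking graph.
\end{lemma}

\begin{proof}
Fix $(x_1,\dots,x_4)\in Y(C_4)$ and let $F$ be the set of admissible $x_*$. We apply Lemma \ref{duality} to $v_0$ and $v_i=v(x_i)$, so that $g_{ij}=q(x_i-x_j)$ and $g_{0i}=1$. It says that $x_*\mapsto u_*$ is a homotopy equivalence $F\to\C\sm B'$, where
$$B'=\Bigl\{\sum_{i=1}^4\lambda_iu_i:\lambda\in\Lambda\Bigr\},\qquad\Lambda=\{\lambda\in\Delta:\lambda_0=0,\ f(\lambda)\le0\}.$$
We may set $\lambda_0=0$ here because the terms containing $\lambda_0$ only increase $f$.

The form $q$ vanishes on the plane $u=0$. By \eqref{bary}, $f$ is therefore affine on each set $\{\sum\lambda_iu_i=\mathrm{const}\}$. So $\Lambda\to B'$ has convex fibres and is a homotopy equivalence.

We claim that $\Lambda$ is connected and that $H_1(\Lambda)$ is generated by the cycle $\epsilon_1\epsilon_2\epsilon_3\epsilon_4$. Write $\lambda=(1-t)\epsilon_1+t\mu$, with $\mu$ in the triangle $\Delta'=\epsilon_2\epsilon_3\epsilon_4$. Put $l(\mu)=\sum_jg_{1j}\mu_j$ and
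$$\tilde\Lambda=\{(\mu,t)\in\Delta'\times[0,1]:(1-t)\,l(\mu)+t\,f(\mu)\le0\}.$$
This set maps with convex fibres both onto $\Lambda$ and onto $\Delta'\sm\Omega$, where $\Omega=\{l>0,\ f>0\}$. The set $\Omega$ is convex, because $f>0$ means
$$\mu_3<\frac{g_{24}\,\mu_2\mu_4}{|g_{23}|\mu_2+|g_{34}|\mu_4}$$
and the right-hand side is concave. It misses $\partial\Delta'$, because $l<0$ on $\epsilon_2\epsilon_4$ and $f\le0$ on the other two sides. So $\Delta'\sm\Omega$ is either $\Delta'$ or deformation retracts onto $\partial\Delta'$. Our cycle lifts to a loop in $\tilde\Lambda$ that projects to $\partial\Delta'$, and the claim follows.

Thus $B'$ is connected and $H_1(B')$ is generated by $u_1u_2u_3u_4$. By Alexander duality, $\nu=0$ exactly when $u_*$ lies in the unbounded component of $\C\sm B'$, and this component is an annulus. The proof of Lemma \ref{isolated} now shows that $Y^0\to Y(C_4)\times S_z$ is a homotopy equivalence. Since $C_4^c=2K_2$, the space $Y(C_4)$ has type $T^1$ by Lemma \ref{cliques}.

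Finally, take for the transversals $D',D$ of a join the two lines of fixed points of $\tau$. Then all the $x_i$ and $x_*$ are $\tau$-invariant, so $\nu=0$.
\end{proof}

\begin{lemma}\label{nuone}
The subset $Y^1=\{\nu=\pm1\}$ is non-empty and has type $\Z/2$.
\end{lemma}

\begin{proof}
Translate so that $x_*=0$, and let $A$ be the affine span of $x_1,\dots,x_4$. The quadrilateral is not contractible in $A\cap\{q>0\}$. On the direction space of $A$, the form $q$ takes both signs.

Suppose that it has only one positive square there. Then $q|_A=s^2+h(y)$ in suitable affine coordinates $(s,y)$, with $h$ concave. The set $A\cap\{q>0\}$ is the union of two contractible halves $\pm s\ge0$, which meet in a convex, possibly empty, set. All loops in it are contractible, a contradiction. So $\dim A=3$ and the signature is $(2,1)$.

Let $o\in A$ be the point orthogonal to the direction space. Then $q(o)\le0$. The translation $x_i\mapsto x_i-to$, $0\le t\le1$, does not decrease $q(x_i)$, so it retracts $Y^1$ onto the subset $Y'$ where $0\in A$.

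Choose the normal $\mathbf n$ to $A$ such that $q(\mathbf n)=-1$ and the pair $(x_2-x_1,\mathbf n)$ projects to a positive basis of the $w$-plane. The map $\mathbf n\colon Y'\to\{q=-1\}$ is equivariant under the connected group $SO_0(2,2)$, which is transitive on the target. So it is a fibre bundle, and its base retracts onto $S_w$.

The fibre over $(0,\sqrt{-1})$ consists of the configurations with all $w_i$ real and $w_2>w_1$. In the Minkowski space $\C\times\R$, a sum of two future-directed negative vectors is negative. Since the diagonals $13$ and $24$ are positive, both $x_2,x_4$ lie in the future of both $x_1,x_3$. The fibre is therefore given by $\nu=\pm1$ and the inequalities
\begin{gather*}
|w_i|<|z_i|,\qquad w_j-w_i>|z_j-z_i|\quad(i\text{ odd},\ j\text{ even}),\\
|w_1-w_3|<|z_1-z_3|,\qquad|w_2-w_4|<|z_2-z_4|.
\end{gather*}
For fixed $z_i$ these conditions are convex. They can be satisfied for every quadrilateral $z_1z_2z_3z_4$ that avoids $0$ and winds about it. Indeed, $z_1\ne z_3$, $z_2\ne z_4$, and $|z_i|+|z_j|>|z_i-z_j|$ for every side, so $w_i=(-1)^i(1-\delta)|z_i|$ is a solution for small $\delta>0$.

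A quadrilateral with $\nu=1$ is described by $\arg z_1$, the four radii $|z_i|$, and four angles in $(-\pi,\pi)$ with sum $2\pi$. So the part $\nu=1$ of the fibre is homotopy equivalent to an orbit of the rotations of $z$. It follows that an orbit map $T^2\to\{\nu=1\}$ is a homotopy equivalence. As $\tau$ exchanges $\nu=1$ and $\nu=-1$, the same holds for an orbit map $H\to Y^1$.
\end{proof}

\subsection{The pentagon and the configuration $\CM$}
\begin{lemma}\label{pentagon}
The space $Y(C_5)$ is a disjoint union of two $H$-invariant open sets of type $\Z/2$.
\end{lemma}

\begin{proof}
Modulo translations, a $5$-tuple in $E$ is a linear map $\phi\colon W\to E$, where $W=\{\lambda\in\R^5:\sum\lambda_i=0\}$. The values on the ten vectors $\epsilon_i-\epsilon_j$ are linear coordinates on the space of quadratic forms on $W$. The tuple lies in $Y(C_5)$ if and only if $\phi^*q$ lies in a certain open orthant $\mathcal O$.

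Every form in $\mathcal O$ has signature $(2,2)$. Indeed, suppose that one of them has at most one negative square, so that it equals $Q_0-l^2$ with $Q_0\ge0$ and $l$ linear. Its negative vectors with $l>0$ form a convex cone. Direct each edge of the pentagon from $i$ to $j$ when $l(\epsilon_j-\epsilon_i)>0$. An odd cycle always has two consecutive edges $i\to j\to k$. Then $\epsilon_k-\epsilon_i$ is negative, although $ik$ is not an edge. So there are at least two negative squares. Since $C_5^c$ is a pentagon too, there are at least two positive ones.

Hence $\phi$ is always an isomorphism, and $\phi\mapsto\phi^*q$ is a principal $O(2,2)$-bundle over the contractible set $\mathcal O$. The group $O(2,2)$ is homotopy equivalent to its subgroup $O(2)\times O(2)$, which consists of two cosets of $H$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{types}}
The first five rows of Table \ref{table} follow from Lemma \ref{cliques}. In the first row we use that $U$ is the stabilizer in $T^2$ of a point of $S_z$.

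The space $Y(P_3)$ has the type of a point, since $P_3^c=K_2+K_1$. The graphs $P_3$ and $(P_3+K_1)^c$ are connected and split, so two applications of Lemma \ref{isolated} give the sixth row. Lemmas \ref{paths} and \ref{isolated} give the seventh and eighth rows, and Lemma \ref{nuzero} gives the ninth.

Every five-line subconfiguration of $\CM$ belongs to $[J(13524)]$, see \cite{FZ}. So deleting any vertex from a linking graph of $\CM$ leaves $P_4$. Such a graph is regular with five edges, hence is $C_5$. Lemma \ref{pentagon} gives the last row.

Finally, the ordered class $G\times_HY^1\simeq G$ has fundamental group of order $4$. In each of the nine join rows this order is at least $8$, so the class contains no join. It does not lie over $\la\CM\ra$ either, because its linking graph is not $C_5$. By Mazurovski\u\i's classification it lies over $\la\CL\ra$.\qed

\subsection{Proof of Theorem \ref{inclusion}}
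Contracting the lines of an ordered real Schl\"afli six gives six points in $\Rp2$, no three collinear and not all on a conic. Let $\mathcal P$ be the space of projective classes of such sextuples. The cubic is recovered from the points by the anticanonical embedding, so the ordered sixes form a principal $PGL_4(\R)$-bundle over $\mathcal P$.

The components of $\mathcal P$ are contractible, see \cite{SY}. Here is a short argument. Changes of marking act on $\mathcal P$, and they permute its components transitively because the cubics with 27 real lines form a connected family \cite{Se}. In one component, five points lie in a given cyclic order on a conic, and the sixth lies in the convex region between an arc bounded by two neighbouring points and its chord. This component fibres over a $2$-cell with contractible fibres.

Let $\tilde{\mathcal S}\subset\tilde\CC$ be ordered classes over $\mathcal S\subset\CC$. We have shown that an orbit map $G\to\tilde{\mathcal S}$ is a homotopy equivalence. The equivalences in the proof of Theorem \ref{types} are $G$-maps. So, by Theorem \ref{FZ}, the inclusion $\tilde{\mathcal S}\subset\tilde\CC$ is homotopy equivalent to an orbit map of $G$ into
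$$G,\qquad G[\Mod4\times\Mod4],\qquad G[T^2],\qquad(G/U)[\Mod6]$$
for the icosahedral, bipartite, tripartite and hexagonal kinds respectively.

In the second and third cases the map lifts to the inclusion of a factor $G\to G\times Z$ in a double covering, where $Z$ is aspherical with infinite fundamental group. In the fourth case it lifts to $G\to(G/U)\times\Mod6$, and $G/U=SO(3)\times S^2$. This proves (2) and (3) for ordered configurations. The assertions pass to the finite quotients $\mathcal S\subset\CC$, since a loop in $\mathcal S$ that is contractible in $\CC$ permutes the lines trivially.

In the icosahedral case $\tilde{\mathcal S}\subset\tilde\CC$ is a homotopy equivalence. It remains to compare the groups $\Sigma\subset\Sigma'\subset S_6$ of the coverings $\tilde{\mathcal S}\to\mathcal S$ and $\tilde\CC\to\CC$. The group $\Sigma'$ preserves triple indices, so the stabilizer of a line acts faithfully on a pentagon. Thus $|\Sigma'|\le6\cdot10=60$.

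On the other hand, consider the six axes through the vertices of a regular icosahedron as points of $\Rp2$. They give an icosahedral six on the Clebsch cubic. The rotation group $A_5$ acts on this cubic by projective transformations and permutes the six lines faithfully. Being finite and perfect, it lies in $G$ for suitable coordinates. As $G$ is connected, $A_5\subset\Sigma$. Hence $\Sigma=\Sigma'=A_5$, and both inclusions $G/A_5\subset\mathcal S\subset\CC$ are homotopy equivalences. The mirror family is treated in the same way.

By Theorem \ref{cubics}, $\mathcal S$ consists of all configurations in $\CC$ that lie on some cubic. It is thus a closed semialgebraic subset of $\CC$, and therefore a deformation retract.\qed

\section{Concluding remarks}

\subsection{Imaginary lines}\label{imaginary}
Consider conjugation-invariant configurations of skew lines in $\mathbb{CP}^3$. Give an imaginary line with Pl\"ucker vector $v$ the sign of $\la v,\bar v\ra$, and let $m_\pm$ be the number of conjugate pairs of each sign. The lines of one sign correspond to the complex structures on $\R^4$ inducing one orientation, so they form a connected manifold. Meeting a given line is a condition of real codimension two. Hence a deformation class is determined by $m_+$, $m_-$ and the class of the real lines.

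\begin{proposition}
A class with $m_++m_->0$ occurs on a cubic surface if and only if its real lines belong to $[J(\s)]$, where one of the following holds:
\begin{enumerate}
\item $\s$ has two runs of opposite directions;
\item $\s$ has two increasing runs and $m_+=0$;
\item $\s$ has two decreasing runs and $m_-=0$.
\end{enumerate}
Runs of length at most one may be given either direction.
\end{proposition}

\begin{proof}
For the lines joining $t\in D'$ with $s\in D$ we have $\la v,v'\ra=(t-t')(s-s')$ in a suitable normalization. So the line $\ell_t$ of Lemma \ref{double} has the sign of $-\operatorname{Im}t\cdot\operatorname{Im}\rho(t)$. This sign takes both values for $\rho=\mathrm{const}\pm t^2$, is negative for $t-1/t$, and is positive for $1/t-t$. This realizes (1)--(3). It also proves necessity for irreducible cubics with a double line; if $\deg\rho=1$, then (1) holds.

Any configuration with at most four real lines satisfies (1). Otherwise there are at least seven lines in all. By Lemma \ref{normal}, the only remaining case is then a reducible cubic, and Lemma \ref{reducible} gives (1).
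\end{proof}

\subsection{The least degree of a surface through six lines}
Any six lines lie on a quartic, since they impose at most $30$ conditions on the $35$ coefficients. So the least degree of a surface containing a representative is now known for every class in $\CC_6$. It is $2$ for the two classes in $\la J(123456)\ra$, it is $4$ for $[\CL]$, $[\bar\CL]$ and $[J(135264)]$, and it is $3$ for the other fourteen.

\subsection{More than six lines}
Theorem \ref{cubics} and Lemmas \ref{cliques}, \ref{duality}, \ref{split} hold for any number of lines. However, we have not determined the homotopy types of all bimonotone classes for $n\ge7$. A natural next case is $J(1357246)$, none of whose linking graphs is split. Is its ordered class homotopy equivalent to $G/\la\tau\ra$?

\end{document}
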